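\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lem}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\KK}{\mathbb K}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\wt}{\mathbin{\widehat\otimes}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rd}{\,\mathrm d}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\oU}{U}
\DeclareMathOperator{\oH}{H}
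\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Uniqueness of Fourier--Jacobi models]{Uniqueness of Archimedean Fourier--Jacobi models: covering groups and twisted models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Fourier--Jacobi models are unique for all finite covers of real unitary and symplectic groups, and for the twisted pairs $(\GL_n(\CC),\oU(p,q))$ and $(\GL_n(\CC),\GL_n(\RR))$. For the first pair we also compute the multiplicities and the higher homology of all standard modules. This proves the local twisted Gan--Gross--Prasad conjecture for $\CC/\RR$.
\end{abstract}

\maketitle

\section{Introduction and the main results}

Global integrals built from Fourier--Jacobi coefficients factor into local ones because the local models are unique. Over archimedean fields this uniqueness is due to Sun--Zhu \cite{SZ} in the basic case and to Liu--Sun \cite{LS} in general. It covers $\GL_n(\RR)$, $\GL_n(\CC)$, $\oU(p,q)$, $\Sp_{2m}(\CC)$ and the metaplectic double cover of $\Sp_{2m}(\RR)$. Later work has refined the result within this list. For unitary, symplectic and metaplectic groups, Xue \cite{Xue2}, Chen--Chen--Zou \cite{CCZ} and C.~Chen \cite{Chen} determine the multiplicities for generic parameters, and \cite{Chen} extends the bound to standard modules. In this article we go beyond the list in two directions. The first concerns covering groups.

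\begin{introtheorem}\label{A}
Let $G$ be a finite central extension of $\GL_n(\RR)$, $\GL_n(\CC)$, $\oU(p,q)$, $\Sp_{2m}(\RR)$ or $\Sp_{2m}(\CC)$. In the first case, assume that it splits over $\SL_n(\RR)$. Let $S_r$ be an $r$-th Fourier--Jacobi subgroup of $G$ ($r\geq1$), with Jacobi quotient $J_r$ and Whittaker quotient $N_r$. If $\pi$ and $\sigma$ are irreducible Casselman--Wallach representations of $G$ and $J_r$, with $\sigma$ nondegenerate, and $\psi$ is a nondegenerate unitary character of $N_r$, then
\[
\dim\Hom_{S_r}(\pi\wt\sigma,\psi)\leq1.
\]
\end{introtheorem}

The terms are explained in Section \ref{sec:FJ}. All Hom spaces consist of continuous maps, and $\wt$ is the completed projective tensor product.

Theorem \ref{A} contains the main theorem of \cite{LS}. The new cases are the covers of $\Sp_{2m}(\RR)$ of degree greater than two and the covers of $\oU(p,q)$ that do not split over $\operatorname{SU}(p,q)$. The assumption on $\GL_n(\RR)$ cannot be dropped. Indeed, for $n=2r$ the models are Whittaker models. In a nonlinear double cover the inverse image of the diagonal torus is not abelian, so genuine principal series have more than one Whittaker functional \cite[Chapter 15]{Wal}.

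The second direction concerns the twisted models of Gan--Gross--Prasad \cite{GGP}. The basic case of \cite{LS} restricts representations from $H\times H$ to $H$. In a twisted model, $H\times H$ is replaced by the complexification of $H$.

\begin{introtheorem}\label{B}
Let $H$ be $\oU(p,q)$ with $p+q=n$, or $\GL_n(\RR)$, and let $\omega$ be a smooth oscillator representation of $H$. Every irreducible Casselman--Wallach representation $\Pi$ of $\GL_n(\CC)$ satisfies
\[
\dim\Hom_H(\Pi\wt\omega,\CC)\leq1.
\]
\end{introtheorem}

For $\GL_n(\RR)$, $\omega$ is the Schwartz space $\cS(\RR^n)$ twisted by an arbitrary character. The space in Theorem \ref{B} is then the one to which the Asai zeta integrals belong (see \cite{BP}).

For unitary groups we prove more. Fix an odd integer $\kappa$. Let $\omega_{p,q}$ be the smooth oscillator representation of $\oU(p,q)$ whose weights under $\oU(1)^n$ are the $(k_1,\dots,k_n)\in\ZZ^n$ with $2k_i>\kappa$ for $i\leq p$ and $2k_i<\kappa$ for $i>p$. Each weight has multiplicity one. Given characters
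\[
\chi_i(z)=(z/|z|)^{m_i}|z|^{s_i}\qquad(m_i\in\ZZ,\ s_i\in\CC,\ 1\leq i\leq n)
\]
of $\CC^\times$, let $I(\chi)$ be their normalized smooth induction from the upper triangular subgroup to $\GL_n(\CC)$.

\begin{introtheorem}\label{C}
Suppose that $s_i-s_j$ is not a negative integer for any $i<j$. Then the Schwartz homology $\oH_k(\oU(p,q);I(\chi)\wt\omega_{p,q})$ vanishes for $k>0$, and
\[
\dim\Hom_{\oU(p,q)}(I(\chi)\wt\omega_{p,q},\CC)=
\begin{cases}1&\text{if }p=\#\{i\mid 2m_i+\kappa<0\};\\0&\text{otherwise.}\end{cases}
\]
\end{introtheorem}

Every standard module satisfies the hypothesis. As a result we obtain all three parts of \cite[Conjecture 2.1]{GGP} for $\CC/\RR$; see Section \ref{sec:conj}. Gan, Gross and Prasad checked their conjecture for $n\leq2$ and, by Mackey theory, for $p$-adic unitary principal series. Le \cite{Le} proved it for tempered representations over $p$-adic fields. We know of no earlier proof of the real case in general.

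Our proof of Theorem \ref{C} follows the orbit analysis of \cite{GGP}. Transversal derivatives are handled by Schwartz homology, as in \cite{CS,Xue1,Chen}, and the use of positive exponents goes back to \cite{MW}. The point here is that a single isotropic line, attached to each non-open orbit, makes all homology along that orbit vanish.

For Theorem \ref{A} we adapt the zeta integrals of \cite{JSZ,LS}, which reduce it to the following basic case.

\begin{introtheorem}\label{D}
Let $G$ be a connected finite cover of $\oU(p,q)$ or of the metaplectic group $\widetilde{\Sp}_{2m}(\RR)$, and let $\omega$ be a smooth oscillator representation of $G$. For all irreducible Casselman--Wallach representations $\pi_1,\pi_2$ of $G$,
\[
\dim\Hom_G(\pi_1\wt\pi_2\wt\omega,\CC)\leq1.
\]
\end{introtheorem}

Theorem \ref{D}, and Theorem \ref{B} for $\GL_n(\RR)$, are deduced from the theorem of Sun--Zhu on invariant generalized functions. Branches of the matrix logarithm provide equivariant charts that transport their theorem to our groups. We do not treat infinite covers, or reducible standard modules in Theorem \ref{A}.

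\section{Fourier--Jacobi subgroups}\label{sec:FJ}

Let $\KK$ be $\RR\times\RR$ or $\CC\times\CC$ with the flip, $\CC$ with complex conjugation, or $\RR$ or $\CC$ with the trivial involution. Let $E$ be a free $\KK$-module of finite rank with a nondegenerate skew-Hermitian form $\la\,,\ra$, linear in the first variable. The isometry groups $\oU(E)$ are the five groups of Theorem \ref{A}. Fix a central extension of Lie groups
\[
1\to\Gamma\to G\to\oU(E)\to1
\]
with $\Gamma$ finite. Connected unipotent subgroups of $\oU(E)$ lift uniquely to $G$, and we identify them with their lifts.

Write $E=X\oplus E_0\oplus Y$, where $X$ and $Y$ are totally isotropic with dual bases $x_1,\dots,x_r$ and $y_1,\dots,y_r$, and $E_0=(X\oplus Y)^\perp$. Let $P\subset G$ be the stabilizer of $X$, with unipotent radical $N_X$. Let $L$ and $G_0$ be the inverse images of $\GL(X)$ and $\oU(E_0)$, and let $N_r\subset\GL(X)$ be the upper triangular unipotent group. The \emph{$r$-th Fourier--Jacobi subgroup} is
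\[
S_r:=(N_r\times G_0)\ltimes N_X.
\]
Its \emph{Whittaker quotient} is $N_r$. A unitary character of $N_r$ is nondegenerate if it is nontrivial on each simple root subgroup.

Let $X'$ be the span of $x_1,\dots,x_{r-1}$. The elements of $N_r\ltimes N_X$ that act trivially on $X'^\perp/X'$ form a normal subgroup of $S_r$. Dividing by it gives the \emph{Jacobi quotient}
\[
j\colon S_r\to J_r=\oH(E_0)\rtimes G_0,
\]
where $\oH(E_0)$ is the Heisenberg group of $E_0$ and the identification is that of \cite[Section 4]{LS}. An irreducible representation of $J_r$ is nondegenerate if the center of $\oH(E_0)$ acts nontrivially.

Suppose that $J_r$ has a smooth oscillator representation $\omega_0$ with a given central character; this can be arranged by enlarging the cover. By \cite[Theorem A]{Sun}, the irreducible Casselman--Wallach representations of $J_r$ with that central character are the $\omega_0\wt\pi_0$, where $\pi_0$ is an irreducible Casselman--Wallach representation of $G_0$.

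\begin{lem}\label{char}
Let $F=\RR$ or $\CC$. Consider a central extension of $\GL_n(F)$ by a finite group $\Gamma$ that splits over $\SL_n(F)$. Every character of $\Gamma$ extends to a unitary character of the extension that is trivial on $\SL_n(F)$.
\end{lem}

\begin{proof}
The lift of $\SL_n(F)$ is the identity component of its inverse image, so it is normal. The quotient is a central extension of $F^\times$ by $\Gamma$. Its commutator pairing is continuous and alternating, so it factors through the cyclic group $\pi_0(F^\times)$ and is trivial. Thus the quotient is abelian, and characters of $\Gamma$ extend to it.
\end{proof}

In Theorem \ref{A} we may suppose that $\Gamma$ acts trivially on $\pi\wt\sigma$. If $\oU(E)$ is a general linear group, extend the character by which $\Gamma$ acts on $\pi$ to a character $\xi$ of $G$, using Lemma \ref{char}. Then $\xi|_{S_r}$ factors through $J_r$. The representations $\pi\otimes\xi^{-1}$ and $\sigma\otimes\xi$ are trivial on $\Gamma$, so \cite[Theorem A]{LS} applies. The same argument works for the simply connected group $\Sp_{2m}(\CC)$.

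In the two remaining cases $G=\Gamma G^\circ$. We may replace $G$ by $G^\circ$, and then by any larger connected finite cover. So from now on, unless stated otherwise, \emph{$\KK$ is $\RR$ or $\CC$, $G$ is a connected finite cover of $\oU(E)=\Sp_{2m}(\RR)$ or $\oU(p,q)$, and $G$ covers the metaplectic group when $\KK=\RR$.}

The groups $L$ and $G_0$ commute because $\oU(E_0)$ is connected. They generate a Levi subgroup $M$ of $P$, and $L\cap G_0=\Gamma$. Lemma \ref{char} applies to $L$: the group $\SL_r(\CC)$ is simply connected, and for $\KK=\RR$ the subgroup $\operatorname{SO}(r)$ lies in the simply connected subgroup $\operatorname{SU}(r)$ of $\Sp(E)$.

\section{Preliminaries}

\subsection{The mixed model}\label{sec:mixed}

Let $\omega$ be a smooth oscillator representation of $\oH(E)\rtimes G$, inflated from the unitary or metaplectic group. Its space $\omega_0$ of $X$-coinvariants is a smooth oscillator representation of $J_r$, on which $L$ acts by a character $\eta$ trivial on $\SL(X)$. To $\phi\in\omega$ attach the function that sends $y\in Y$ to the image of $(-y).\phi$ in $\omega_0$. This identifies $\omega$ with the Schwartz space $\cS(Y;\omega_0)$, and
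\begin{align}
(a.\phi)(y)&=\eta(a)\,\phi(a^{-1}y),&&a\in L,\label{mix1}\\
(g.\phi)(y_r)&=j(g).\phi(y_r),&&g\in S_r.\label{mix2}
\end{align}
See \cite[Section 4]{LS}; formula \eqref{mix2} restates Lemma 4.2 there.

Suppose that $\KK=\CC$ and $r=1$, so that $Y=\CC$. The Lie algebra of $P$ preserves the filtration by order of vanishing at $y=0$. Its element acting by $1,0,-1$ on $X,E_0,Y$ acts on $\omega$ as $1+y\partial_y+\bar y\partial_{\bar y}$. Its element $v\mapsto\la v,x_1\ra x_1$ acts as multiplication by a nonzero multiple of $|y|^2$.

\subsection{A Gelfand--Kazhdan criterion}\label{sec:GK}

In this subsection $\cG$ is a real reductive group with an involutive automorphism $\theta$, $\cH$ is a $\theta$-stable closed subgroup, and $\omega$ is a smooth nuclear Fr\'echet representation of $\cH$. Put $g^\dagger:=\theta(g)^{-1}$.

Let $\mathcal D$ be the space of generalized functions $T(g;\phi,\phi')$ on $\cG$, with values in the continuous bilinear forms on $\omega$, such that
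\[
T(\theta(h')gh^{-1};h\phi,h'\phi')=T(g;\phi,\phi'),\qquad h,h'\in\cH.
\]
It is stable under the involution $T^\dagger(g;\phi,\phi'):=T(g^\dagger;\phi',\phi)$. The following is a variant of the criterion in \cite{SZ1}.

\begin{lem}\label{GK}
Suppose that $T^\dagger=T$ for all $T\in\mathcal D$. If $\Pi$ is an irreducible Casselman--Wallach representation of $\cG$ with $\Pi^\vee\cong\Pi\circ\theta$, then $\dim\Hom_\cH(\Pi\wt\omega,\CC)\leq1$.
\end{lem}

\begin{proof}
There is a nondegenerate bilinear form on $\Pi^\vee$ with $(\theta(g)u,gv)=(u,v)$. By Schur's lemma, $(v,u)=\varepsilon(u,v)$ for a sign $\varepsilon$. By \cite[Theorem 2.1]{SZ1}, the matrix coefficient map $c_{u,v}(g)=(gu,v)$ extends to a continuous bilinear map from $\Pi^*\times\Pi^*$ to generalized functions on $\cG$, where $\Pi^*$ is the strong dual. The induced map on $\Pi^*\otimes\Pi^*$ is injective. Indeed, convolution on both sides with test functions reduces this to smooth vectors, where it follows from irreducibility. Also $c_{u,v}(g^\dagger)=\varepsilon c_{v,u}(g)$.

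Regard two elements $a,b$ of the Hom space as $\cH$-maps $\omega\to\Pi^*$, with $a\neq0$. Then $T(g;\phi,\phi'):=c_{a(\phi),b(\phi')}(g)$ lies in $\mathcal D$. The equality $T=T^\dagger$ says that
\[
a(\phi)\otimes b(\phi')=\varepsilon\,b(\phi)\otimes a(\phi')
\]
for all $\phi,\phi'$. Fixing $\phi$ with $a(\phi)\neq0$, we see that $b$ is a multiple of $a$.
\end{proof}

We verify the hypothesis on slices. Let $\iota\colon Z\to\cG$ be a smooth map such that
\begin{equation}\label{slice}
\cH\times\cH\times Z\to\cG,\qquad(h,h',z)\mapsto\theta(h')\iota(z)h^{-1}
\end{equation}
is a submersion. For $T\in\mathcal D$, the pullback $T(\theta(h')\iota(z)h^{-1};h\phi,h'\phi')$ is independent of $(h,h')$. It therefore defines a generalized function $T_\iota(z;\phi,\phi')$ on $Z$, which determines $T$ on the image of \eqref{slice}.

In our applications $\cH$ acts on $Z$, and $Z$ has an involution $\dagger$, such that $\iota(h.z)=h\iota(z)h^{-1}$ and $\iota(z^\dagger)=\iota(z)^\dagger$. Then
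\begin{equation}\label{slice2}
T_\iota(h.z;h\phi,\theta(h)\phi')=T_\iota(z;\phi,\phi'),\qquad
(T^\dagger)_\iota(z;\phi,\phi')=T_\iota(z^\dagger;\phi',\phi).
\end{equation}

\subsection{Invariant generalized functions}\label{sec:SZ}

Fix an $\RR$-linear involution $c$ of $E$ with $\la cu,cv\ra=\la v,u\ra$. For $\KK=\CC$ it is coordinatewise conjugation in an orthogonal basis. For $\KK=\RR$ it is $\pm1$ on two complementary Lagrangians. Put $x^\dagger:=cx^{-1}c$ for $x\in\oU(E)$; it has the same characteristic polynomial as $x$.

\begin{theorem}[Sun--Zhu]\label{SZ}
Every $\oU(E)$-invariant generalized function on $\oU(E)\times E$ is invariant under $(x,v)\mapsto(x^\dagger,-cv)$. Likewise, every generalized function on $\GL_n(\RR)\times\RR^n\times\RR^n$ that is invariant under the maps $(x,v,v')\mapsto(hxh^{-1},hv,{}^th^{-1}v')$, $h\in\GL_n(\RR)$, is invariant under $(x,v,v')\mapsto({}^tx,v',v)$.
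\end{theorem}

This is the group form of \cite[Theorem 2.1]{SZ}, and it is the content of \cite[Theorem A]{SZ} for Jacobi groups. For general linear groups see also \cite{AG}.

Theorem \ref{SZ} remains true when $x$ is restricted to the elements whose eigenvalues lie in a given open set $D\subset\CC$. To see this, multiply the generalized function by a smooth function of the characteristic polynomial of $x$, compactly supported among the polynomials with roots in $D$, and extend by zero. We call this the \emph{local form} of the theorem.

\subsection{Logarithms}

For $\alpha\in\RR$, let $D_\alpha$ be the complement in $\CC$ of the ray $-e^{\sqrt{-1}\alpha}\RR_{\geq0}$. Let $\log_\alpha$ be the branch of the logarithm on $D_\alpha$ with imaginary part in $(\alpha-\pi,\alpha+\pi)$. By holomorphic functional calculus it defines a smooth, conjugation equivariant map on the complex matrices with eigenvalues in $D_\alpha$. Every invertible matrix is of this kind for some $\alpha$.

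The set $D_\alpha$ is stable under $z\mapsto1/\bar z$, and $\log_\alpha(1/\bar z)=-\overline{\log_\alpha z}$. Hence, for every conjugate linear automorphism or anti-automorphism $*$ of the matrix algebra,
\begin{equation}\label{log}
\log_\alpha\big((x^*)^{-1}\big)=-(\log_\alpha x)^*.
\end{equation}

\section{Reduction to the basic case}

Let $\pi,\sigma,\psi$ be as in Theorem \ref{A}. Choose the central character of $\omega$ so that $\sigma=\omega_0\wt\pi_0$. Fix an irreducible unitary generic representation $\tau$ of $\GL(X)$ and a nonzero $\lambda\in\Hom_{N_r}(\tau,\psi^{-1})$. By Lemma \ref{char}, there is a unitary character $\xi$ of $L$ that is trivial on $\SL(X)$ and agrees on $\Gamma$ with the central character of $\pi_0$. For $s\in\RR$,
\[
\varrho_s:=(\tau\otimes\xi|\det|^s)\wt\pi_0
\]
is an irreducible representation of $M=LG_0$. Inflate it to $P$, and let $I_s$ be its unnormalized smooth induction to $G$.

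\begin{proposition}\label{irr}
The representation $I_s$ is irreducible for all large $s$ outside a countable set.
\end{proposition}

\begin{proof}
The corresponding statement in \cite{LS} is based on \cite{SV}. We give the standard argument, which does not need $G$ to be linear. It uses two facts about Harish-Chandra modules of real reductive groups. First, the irreducible modules are exactly the images of the long intertwining operators on standard modules \cite[Chapter 5]{Wal}. Second, standard intertwining operators factor into rank one operators, and the determinant of a rank one operator on an isotypic subspace of a maximal compact subgroup is a nonzero meromorphic function of its parameter \cite[Chapter 10]{Wal}.

Let $(P_1,\delta,\nu)$ be the Langlands datum of $\varrho_0$, where $P_1$ is a parabolic subgroup of $M$. Let $\nu_0$ be the differential of $|\det|$, which is positive on the roots in $N_X$. Let $s_0$ be the shift between normalized and unnormalized induction. For large $s$, the triple $(P_1N_X,\delta,\nu+(s-s_0)\nu_0)$ is a Langlands datum of $G$.

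Its long intertwining operator factors as $R_2R_1$. Here $R_1$ is induced from the long intertwining operator of $M$, so its image is the Harish-Chandra module of $I_s$. The operator $R_2$ replaces $N_X$ by its opposite. It is a product of rank one operators attached to roots in $N_X$, and their parameters are nonconstant affine functions of $s$. So $R_2$ is injective for $s$ outside a countable set. For such $s$, the module $I_s$ is isomorphic to the image of $R_2R_1$, which is irreducible.
\end{proof}

\begin{proposition}\label{inj}
Let $F$ be a finite dimensional subspace of $\Hom_{S_r}(\pi\wt\sigma,\psi)$. For all large $s$ there is a linear injection $F\to\Hom_G(\pi\wt\omega\wt I_s,\CC)$.
\end{proposition}

\begin{proof}
For $b\in F$ define a continuous functional on $\pi\wt\omega\wt\varrho_s$ by
\[
B_b(u\otimes\phi\otimes v\otimes w):=\lambda(v)\,b\big(u\otimes\phi(y_r)\otimes w\big),\qquad v\in\tau,\ w\in\pi_0.
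\]
It is $S_r$-invariant by \eqref{mix2}. Let $\delta_P$ be the modulus character of $P$, and put
\[
z_b(\Phi):=\int_{N_r\backslash\GL(X)}B_b(a.\Phi)\,\delta_P(a)^{-1}\rd a.
\]
The integrand does not depend on the lift of $a$ to $L$, because $\Gamma\subset S_r$.

\emph{Convergence.} Write $a=tk$, with $t=\operatorname{diag}(t_1,\dots,t_r)$ positive and $k$ in a maximal compact subgroup. Put $\alpha_i=t_i/t_{i+1}$ for $i<r$ and $\alpha_r=t_r$, so that $\det t=\prod_i\alpha_i^i$. There is a constant $C$, independent of $s$ and of $b\in F$, with the following property. For each $N$ there is a continuous seminorm $\|\cdot\|$ such that
\begin{equation}\label{est}
|B_b(tk.\Phi)|\leq\|\Phi\|\prod_{i=1}^r\alpha_i^{is}\,(\alpha_i+\alpha_i^{-1})^C(1+\alpha_i)^{-N}.
\end{equation}
It suffices to check this on pure tensors. The factors with exponent $C$ come from $\eta$ and from the moderate growth of $\pi$ and $\tau$. The decay in $\alpha_r$ holds because \eqref{mix1} evaluates the Schwartz function $k.\phi$ at $t_ry_r$. For $i<r$, a suitable vector $e_i$ in the $i$-th simple root space satisfies
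\[
\lambda(\tau(t)\tau(e_i)v)=c_i\alpha_i\lambda(\tau(t)v),\qquad c_i\neq0.
\]
Applying this repeatedly gives the decay in $\alpha_i$ without changing $C$.

The Jacobian of the Iwasawa decomposition and $\delta_P(t)$ are monomials in the $\alpha_i$. Thus, for large $s$, the integral converges absolutely and $z_b$ is continuous. Since $G_0\ltimes N_X$ is normal in $P$ and fixes $B_b$, we have $z_b(p.\Phi)=\delta_P(p)z_b(\Phi)$ for $p\in P$. Hence
\[
Z_b(u\otimes\phi\otimes f):=\int_{P\backslash G}z_b\big(g.u\otimes g.\phi\otimes f(g)\big)\rd g,\qquad f\in I_s,
\]
is the integral of a density on a compact manifold. It defines an element of $\Hom_G(\pi\wt\omega\wt I_s,\CC)$ that depends linearly on $b$.

\emph{Injectivity.} Suppose that $Z_b=0$. Multiplying $f$ by arbitrary smooth functions on $P\backslash G$ shows that the density vanishes, so $z_b=0$.

Let $Q\subset\GL(X)$ be the mirabolic subgroup fixing $y_r$. On a neighborhood $U$ of $y_r$ in $Y$, choose a smooth map $y\mapsto a_y\in L$ with $a_y^{-1}y_r=y$ and $a_{y_r}=1$. In the coordinates $a=qa_y$, the measure $\delta_P(a)^{-1}\rd a$ is $\gamma(q)\gamma'(y)\rd q\rd y$. Here $\gamma$ is a positive character of $Q$, $\gamma'$ is a positive smooth function, and $\mathrm dq$ is right invariant. Put
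\[
z'(\Phi):=\int_{N_r\backslash Q}B_b(q.\Phi)\gamma(q)\rd q.
\]
By \eqref{est} with $t_r=1$, this also converges and is continuous for large $s$.

Take $\Phi=u\otimes\phi\otimes v\otimes w$ and $\beta\in C_c^\infty(U)$. By \eqref{mix1},
\[
0=z_b(u\otimes\beta\phi\otimes v\otimes w)=\int_U\beta(y)\gamma'(y)\,z'(a_y.\Phi)\rd y.
\]
Therefore $z'(\Phi)=0$, that is,
\[
\int_{N_r\backslash Q}\lambda(\tau(q)v)\;b\big(q.u\otimes\phi(y_r)\otimes w\big)\,(\eta\xi)(q)|\det q|^s\gamma(q)\rd q=0.
\]
As $v$ varies, the functions $q\mapsto\lambda(\tau(q)v)$ include all smooth functions on $Q$ that transform under $N_r$ by $\psi^{-1}$ and are compactly supported modulo $N_r$ \cite{Jac,Kem}. So the rest of the integrand vanishes identically. At $q=1$ we get $b(u\otimes\phi(y_r)\otimes w)=0$. Since $\phi(y_r)\in\omega_0$ is arbitrary, $b=0$.
\end{proof}

Choose $s$ for which both propositions hold. Theorem \ref{D}, applied to $\pi$ and $I_s$, gives $\dim F\leq1$. Thus Theorem \ref{A} follows from Theorem \ref{D}.

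\section{Proof of Theorem \ref{D}}

The automorphism $x\mapsto cxc$ inverts a compact Cartan subgroup of $\oU(E)$, so it acts by $-1$ on the fundamental group. It therefore lifts to an involution $\theta$ of $G$ that inverts $\Gamma$. The anti-involution $x^\dagger=\theta(x)^{-1}$ of $G$ fixes $\Gamma$ pointwise. Let $\oU(E)_\alpha$ be the set of elements of $\oU(E)$ with eigenvalues in $D_\alpha$.

\begin{lem}\label{section}
The covering $G\to\oU(E)$ has a smooth section over $\oU(E)_\alpha$ that commutes with conjugation and with $\dagger$.
\end{lem}

\begin{proof}
First let $\KK=\CC$. Taking $*$ in \eqref{log} to be the adjoint shows that $\log_\alpha x\in\mathfrak u(E)$. Taking $x^*=cxc$ shows that $\log_\alpha(x^\dagger)=-c(\log_\alpha x)c$, and the right side is the differential of $\dagger$ applied to $\log_\alpha x$. So $x\mapsto\exp_G(\log_\alpha x)$ is the required section.

Now let $\KK=\RR$. Extend the form sesquilinearly, and $c$ conjugate linearly, to $E_\CC=E\otimes\CC$. On maximal compact subgroups, the inclusion $\Sp(E)\subset\oU(E_\CC)\cong\oU(m,m)$ is the map
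\[
\oU(m)\to\oU(m)\times\oU(m),\qquad k\mapsto(k,\bar k).
\]
On fundamental groups it is the split injection $\ZZ\to\ZZ^2$, $1\mapsto(1,-1)$. Hence $G$ is the inverse image of $\Sp(E)$ in a connected finite cover of $\oU(E_\CC)$. The two involutions $\theta$ agree on $G$ by uniqueness of lifts. Restrict the section already constructed for $\oU(E_\CC)$.
\end{proof}

\begin{proposition}\label{dist}
Every $G$-invariant generalized function on $G\times E$ is invariant under $(x,v)\mapsto(x^\dagger,-cv)$.
\end{proposition}

\begin{proof}
The $\Gamma$-translates of the sections in Lemma \ref{section} again commute with conjugation and with $\dagger$. Their images are open sets that cover $G$. Pull the generalized function back to $\oU(E)_\alpha\times E$ along each of them, and apply the local form of Theorem \ref{SZ}.
\end{proof}

Applying Proposition \ref{dist} to characters, viewed as constant along $E$, shows that $\pi^\vee\cong\pi\circ\theta$ for every irreducible Casselman--Wallach representation $\pi$ of $G$.

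Extend $\theta$ to $\oH(E)=\RR\times E$ by $\theta(t,v)=(-t,cv)$. The eigenspaces of $c$ are complementary real Lagrangians. In the corresponding Schr\"odinger model, the symmetric form $[\phi,\phi']=\int\phi\phi'$ satisfies
\begin{equation}\label{form}
[\theta(g)\phi,g\phi']=[\phi,\phi']
\end{equation}
for $g\in\oH(E)$, and this property determines it up to a scalar.

For $g\in G$ it follows that \eqref{form} holds up to a character $\zeta(g)$. The symmetry of the form gives $\zeta\circ\theta=\zeta$. On the other hand $\zeta\circ\theta=\zeta^{-1}$, because $\theta$ acts by $-1$ on the center of the Lie algebra. Since $G$ is connected, $\zeta=1$. So \eqref{form} holds for $g\in G$ as well.

The Fourier--Wigner transform $W(\phi\otimes\phi')(v):=[v.\phi,\phi']$ is a topological isomorphism $\omega\wt\omega\to\cS(E)$. By \eqref{form},
\begin{equation}\label{wigner}
\begin{aligned}
W(g\phi\otimes\theta(g)\phi')(v)&=W(\phi\otimes\phi')(g^{-1}v),\qquad g\in G,\\
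W(\phi'\otimes\phi)(v)&=W(\phi\otimes\phi')(-cv).
\end{aligned}
\end{equation}

Now apply Section \ref{sec:GK} with $\cG=G\times G$, the involution $\theta\times\theta$, the diagonal subgroup $\cH$, and the slice $\iota(x)=(x,1)$. The map \eqref{slice} is a surjective submersion. Let $T\in\mathcal D$. By \eqref{slice2} and \eqref{wigner}, $W$ turns $T_\iota$ into a $G$-invariant generalized function on $G\times E$, and turns $(T^\dagger)_\iota$ into its pullback under $(x,v)\mapsto(x^\dagger,-cv)$. Proposition \ref{dist} gives $T^\dagger=T$. Lemma \ref{GK}, applied to $\Pi=\pi_1\wt\pi_2$, proves Theorem \ref{D}, and with it Theorem \ref{A}.

\section{Proof of Theorem \ref{C}}\label{sec:C}

Let $\KK=\CC$, $H=\oU(E)=\oU(p,q)$ and $\omega=\omega_{p,q}$. Identify $\GL(E)$ with $\GL_n(\CC)$.

\subsection{Schwartz homology}

We use the following results of Y.~Chen and Sun \cite{CS} on an almost linear Nash group $R$ and its smooth Fr\'echet representations $V$ of moderate growth.
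\begin{enumerate}
\item The Schwartz homology $\oH_*(R;V)$ is computed by the complex $(\bigwedge^\bullet(\mathfrak r/\mathfrak k)\otimes V)^K$, where $K$ is a maximal compact subgroup. In degree zero it is the space of coinvariants (Theorem 7.7).
\item Let $R$ be unimodular, $R'$ a Nash subgroup with modulus character $\delta_{R'}=|\det\operatorname{Ad}|$, and $V_0$ a representation of $R'$. The Schwartz sections of the bundle over $R/R'$ with fiber $V_0$ have homology $\oH_*(R';V_0\otimes\delta_{R'}^{-1})$ (Theorem 7.5).
\item Let $O$ be a closed Nash submanifold of $U$, with complexified conormal bundle $\mathcal N^*$, and let $\mathcal L$ be a tempered line bundle on $U$. Then $\cS(U,\mathcal L)/\cS(U\setminus O,\mathcal L)$ is the inverse limit of its quotients by the order of vanishing along $O$. The graded pieces are $\cS(O,\Sym^k\mathcal N^*\otimes\mathcal L)$, $k\geq0$ (Propositions 8.2 and 8.3).
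\end{enumerate}
Since $\omega$ is nuclear, $\wt\,\omega$ preserves short exact sequences and these inverse limits. It also commutes with Schwartz induction \cite[Lemma 3.2]{LS}.

\subsection{Orbits}

The representation $I(\chi)$ is the space of sections of a line bundle on the manifold of complete flags in $E$.

\begin{lem}\label{flag}
For each complete flag $E_1\subset\dots\subset E_n$ there are a basis $e_1,\dots,e_n$ and an involution $w$ of $\{1,\dots,n\}$ such that $E_k$ is spanned by $e_1,\dots,e_k$, and $\la e_k,e_l\ra\neq0$ exactly when $l=w(k)$.
\end{lem}

\begin{proof}
Let $e_1$ span $E_1$. If $e_1$ is anisotropic, put $E'=\CC e_1$. Otherwise let $l$ be minimal with $\la e_1,E_l\ra\neq0$. Choose an isotropic $e_l\in E_l$ with $\la e_1,e_l\ra=1$, and put $E'=\CC e_1+\CC e_l$. In both cases $E_k=(E_k\cap E')\oplus(E_k\cap E'^\perp)$ for all $k$. Apply induction to $E'^\perp$.
\end{proof}

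After scaling the basis, only finitely many Gram matrices occur. So $H$ has finitely many orbits of flags.

Fix a flag $x$ and a basis as in the lemma. Let $B=TN$ be the stabilizer of $x$ in $\GL(E)$, with $T$ diagonal, and let $\vartheta$ be the conjugation of $\GL(E)$ with fixed group $H$. Then $T$ is $\vartheta$-stable and $B\cap\vartheta B=T\ltimes(N\cap\vartheta N)$. So the stabilizer of $x$ in $H$ is
\[
H_x=(T\cap H)\ltimes(N\cap H),\qquad T\cap H\cong\oU(1)^a\times(\CC^\times)^b,\quad a+2b=n,
\]
where $a$ is the number of fixed points of $w$.

The form $\operatorname{Re}\operatorname{tr}$ identifies the conormal space of the orbit at $x$ with $\fn\cap\sqrt{-1}\,\fh$, which is isomorphic to $\fn\cap\fh$ as an $H_x$-module. If $w=1$, this space is zero and the orbit is open. Put
\[
F_k:=\chi\,\delta_B^{1/2}\,\delta_{H_x}^{-1}\otimes\Sym^k\big((\fn\cap\fh)_\CC\big).
\]

\begin{proposition}\label{vanish}
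If $w\neq1$, then $\oH_*(H_x;F_k\otimes\omega)=0$ for all $k\geq0$.
\end{proposition}

\begin{proof}
Let $i$ be the smallest index moved by $w$, and put $l=w(i)$, so that $l>i$. The line $X=\CC e_i$ is the radical of $E_i$, so $H_x$ lies in the stabilizer $P$ of $X$ in $H$. Let $A$ act by $1$ on $e_i$, by $-1$ on $e_l$, and by $0$ on the other basis vectors. Let $Z$ be the map $v\mapsto\la v,e_i\ra e_i$.

Both $A$ and $Z$ lie in $\fh_x$, and $Z\in\fn$. The line $\RR Z$ is an ideal in the Lie algebra of $P$. On that Lie algebra, and hence on $\fh_x$, the operator $\ad A$ is semisimple with eigenvalues in $\{0,1,2\}$.

We first compute the action of $A$ on $F_k$. The roots $\beta$ of $\fn$ that do not occur in $\vartheta\fn$ are permuted by $\beta\mapsto-\vartheta\beta$, and this map changes the sign of $\beta(A)$. Therefore
\[
\operatorname{tr}_\CC(\ad A\mid\fn)=\operatorname{tr}_\CC(\ad A\mid\fn\cap\vartheta\fn)=\operatorname{tr}_\RR(\ad A\mid\fn\cap\fh).
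\]
This says that $\delta_B^{1/2}=\delta_{H_x}$ on $\exp(\RR A)$. So $A$ acts semisimply on $F_k$, with eigenvalues in $s_i-s_l+\ZZ_{\geq0}$. The element $Z$ acts nilpotently on $F_k$.

Let $T_c$ be the maximal compact subgroup of $T\cap H$. Let $\fs$ be the sum of $\fn\cap\fh$ and the Lie algebra of the split part of $T\cap H$. It is an ideal complementary to $\mathfrak t_c$ in $\fh_x$, and it contains $A$ and $Z$. The complex in (1) is the $T_c$-invariant part of the Lie algebra homology complex of $\fs$. It is therefore enough to show that $\oH_*(\fs;F_k\otimes\omega)=0$.

Realize $\omega$ as $\cS(\CC;\omega_0)$, using Section \ref{sec:mixed} with $Y=\CC e_l$. Let $\omega^\flat$ be the $\fs$-submodule of functions vanishing to infinite order at $0$. By Borel's lemma,
\[
\omega/\omega^\flat=\omega_0[[y,\bar y]].
\]

On $\omega^\flat$, multiplication by $|y|^2$ is invertible. So $Z$ acts on $F_k\otimes\omega^\flat$ as the sum of an invertible operator and a nilpotent one that commute, and it is invertible there. Thus the homology of the ideal $\RR Z$ vanishes. The Hochschild--Serre spectral sequence gives $\oH_*(\fs;F_k\otimes\omega^\flat)=0$.

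On the degree $d$ part of $\omega_0[[y,\bar y]]$, the element $A$ acts by $1+d$. So each term of the complex $\bigwedge^\bullet\fs\otimes F_k\otimes\omega_0[[y,\bar y]]$ is a direct product of eigenspaces of $A$, with eigenvalues in
\[
s_i-s_l+1+\ZZ_{\geq0}.
\]
By the hypothesis of Theorem \ref{C}, none of them is zero. The action of $A$ on the complex is thus invertible. It is also null-homotopic by Cartan's formula, so the complex is acyclic. The long exact sequence completes the proof.
\end{proof}

\subsection{End of the proof}

Order the orbits so that those with $w=1$ come first and every initial union is open. This filters $I(\chi)\wt\omega$ by spaces of Schwartz sections.

Consider a step belonging to an orbit with $w\neq1$. By (3), the quotient is an inverse limit along surjections. By (2) and Proposition \ref{vanish}, every finite stage of the limit has zero homology. A countable inverse limit of acyclic complexes along surjections is acyclic, so the step contributes nothing.

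The orbits with $w=1$ correspond to the sequences of signs of $e_1,\dots,e_n$ that have $p$ plus signs. Their stabilizer is the compact group $\oU(1)^n$. By (2), such an orbit contributes only in degree zero, where it gives the $(-m_1,\dots,-m_n)$-weight space of $\omega$. This space is one dimensional if $e_i$ is positive exactly when $2m_i+\kappa<0$, and it is zero otherwise. So one orbit contributes when $p=\#\{i\mid2m_i+\kappa<0\}$, and none contributes for any other $p$.

Finally, $\oH_0$ is the cokernel of a continuous map of Fr\'echet spaces. Being finite dimensional, it is Hausdorff, and its dual is $\Hom_H(I(\chi)\wt\omega,\CC)$. This proves Theorem \ref{C}.

\section{Proof of Theorem \ref{B}}

\subsection{Unitary groups and the twisted conjecture}\label{sec:conj}

By the Langlands classification, $\Pi$ is a quotient of some $I(\chi)$ with $\operatorname{Re}s_1\geq\dots\geq\operatorname{Re}s_n$. Theorem \ref{C} applies to this $\chi$, and $\Hom_H(\Pi\wt\omega,\CC)$ embeds in $\Hom_H(I(\chi)\wt\omega,\CC)$. This proves Theorem \ref{B} for $\oU(p,q)$. It also shows that, for fixed $\kappa$, at most one signature gives a nonzero space.

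We now explain how \cite[Conjecture 2.1]{GGP} follows for $\CC/\RR$, using the notation there. As usual over $\RR$, the space $\Hom_{\oU(V)}(\Pi,\omega_{V,\psi,\mu})$ is read as the space of invariant continuous forms on $\Pi\wt\omega_{V,\psi,\mu}^\vee$. As $V$ runs through the skew-Hermitian spaces of dimension $n$, the representations $\omega_{V,\psi,\mu}^\vee$ are the $\omega_{p,q}$ for one fixed $\kappa$.

Part (i) of the conjecture is the bound just proved. Part (ii) says that, for generic $\Pi$, the multiplicities over all $V$ add up to one. A generic $\Pi$ equals its standard module $I(\chi)$ \cite{Vog}, so this follows from Theorem \ref{C}. The theorem also identifies the contributing space as $V=V_1\oplus\dots\oplus V_n$, where $V_i$ is the line that contributes for $\chi_i$.

Part (iii) is a formula for $\mu(\det V)$. Put $\rho_{il}(z)=\chi_i(z)\chi_l(\bar z)^{-1}\mu(z)^{-1}$ and $\epsilon_{il}=\epsilon(1/2,\rho_{il},\psi\circ\operatorname{tr}_{\CC/\RR})$. The known rank one case \cite[Section 3.1]{GGP} gives $\mu(\det V_i)=\chi_i(-1)\epsilon_{ii}$. Since $\rho_{li}(z)=\rho_{il}(\bar z)^{-1}$, we have $\epsilon_{il}\epsilon_{li}=\rho_{il}(-1)=-(\chi_i\chi_l)(-1)$. Multiplying these identities yields
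\[
\mu(\det V)=\prod_{i,l}\epsilon_{il}\cdot\prod_i\chi_i(-1)^n\cdot(-1)^{n(n-1)/2},
\]
which is part (iii).

\subsection{General linear groups}

Let $\cG=\GL_n(\CC)$, $\cH=\GL_n(\RR)$ and $\theta(g)={}^tg^{-1}$. Every character of $\cH$ extends to $\cG$. So we may take $\omega=\cS(\RR^n)$ with $(h\phi)(v)=\phi(h^{-1}v)$. Every matrix is conjugate to its transpose, so comparing characters gives $\Pi^\vee\cong\Pi\circ\theta$. By Lemma \ref{GK}, it remains to prove that $T^\dagger=T$ for all $T\in\mathcal D$.

For $\alpha>\pi$, let $\cG_\alpha$ be the set of $g$ such that $\bar g^{-1}g$ has its eigenvalues in $D_\alpha$. These open sets cover $\cG$. Let $Z_\alpha\subset\GL_n(\RR)$ be the set of real matrices whose eigenvalues have real part in $(\alpha-\pi,\alpha+\pi)$. Put
\[
\iota(z):=\exp(\sqrt{-1}\,z/2),\qquad z\in Z_\alpha.
\]

We claim that $(h,z)\mapsto h\iota(z)$ is a diffeomorphism $\cH\times Z_\alpha\to\cG_\alpha$. If $g=h\iota(z)$, then $\bar g^{-1}g=\exp(\sqrt{-1}\,z)$, so $g\in\cG_\alpha$ and $\log_\alpha(\bar g^{-1}g)=\sqrt{-1}\,z$. Conversely, let $g\in\cG_\alpha$ and $x=\bar g^{-1}g$. Since $\bar x=x^{-1}$, formula \eqref{log} shows that $\log_\alpha x=\sqrt{-1}\,z$ with $z\in Z_\alpha$. Then $h=g\iota(z)^{-1}$ satisfies $\bar h^{-1}h=\iota(z)^{-1}x\,\iota(z)^{-1}=1$, so $h\in\cH$. This gives a smooth inverse and proves the claim.

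Thus \eqref{slice} is a submersion whose image contains $\cG_\alpha$. We have $\iota(hzh^{-1})=h\iota(z)h^{-1}$ and $\iota({}^tz)=\iota(z)^\dagger$. Regard $T_\iota$ as a generalized function on $Z_\alpha\times\RR^n\times\RR^n$. By \eqref{slice2} it is invariant under the maps
\[
(z,v,v')\mapsto(hzh^{-1},hv,{}^th^{-1}v'),
\]
which preserve Lebesgue measure. Moreover $(T^\dagger)_\iota$ is its pullback under $(z,v,v')\mapsto({}^tz,v',v)$. The local form of Theorem \ref{SZ} gives $(T^\dagger)_\iota=T_\iota$. So $T^\dagger=T$ on every $\cG_\alpha$, and the proof of Theorem \ref{B} is complete.

\end{document}
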